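\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Lc}{\boldsymbol{\mathcal{L}}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\Hm}{\mathbf{H}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Fundamental Limits of Coded Caching with Shared Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
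\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the theorem of Parrinello, \"Unsal and Elia on broadcast channels in which a transmitter with $N_0$ antennas serves users that share $\Lambda$ caches. The theorem identifies the optimal worst-case delay, under uncoded placement, as a function of how the users are spread over the caches. We assign to each library bit a cost that depends only on how many caches store it. This cost is achieved by adding up ordinary cache-free transmissions, one per cache, and it is shown to be unavoidable by computing a single probability. The two bounds agree for every distribution of the number of copies per bit, so the convex envelope in the theorem appears by its definition.

The proof needs no delivery rounds, binomial summation identities, side-information graphs or enumeration of demands. It also shows that, for caches of normalized size $\gamma$, the hypothesis of at least $N_0$ users per cache can be dropped for the $\lfloor\Lambda\gamma\rfloor$ least populated caches.
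\end{abstract}

\section{Introduction}
Caching allows a network to carry part of its traffic before that traffic is requested. When the stored content is also used to cancel interference, one transmission can serve many users. For a few networks the resulting gain is known exactly, and this paper concerns the proof of one such result.

\subsection{Coded Caching}
Maddah-Ali and Niesen~\cite{MN14} showed that $K$ users, each caching a fraction $\gamma$ of a library, can be served over a shared link with delay $\frac{K(1-\gamma)}{1+K\gamma}$ when $K\gamma$ is an integer. With at least as many files as users, no scheme with uncoded placement does better. Wan, Tuninetti and Piantanida~\cite{WTP} proved this through the acyclic bound of index coding. Yu, Maddah-Ali and Avestimehr~\cite{YMA} proved it through a genie-aided receiver and the probability that a bit is missed by a random set of caches. For transmitters with several antennas, Lampiris and Elia~\cite{LE18} showed how to add zero-forced signals aimed at groups of users with identical caches.

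\subsection{Coded Caching with Shared Caches}
Parrinello, \"Unsal and Elia~\cite{PUE} considered $\Lambda$ caches that serve unequal numbers of users, together with a transmitter that has $N_0$ antennas. They found the optimal delay under uncoded placement, provided that every occupied cache has at least $N_0$ users.

Their scheme runs in rounds, counts the idle transmissions of each round, and reaches the final formula through an identity between double sums of binomial coefficients. Their converse builds a side-information graph, imports a bound from multi-sender index coding, and counts the appearances of each subfile over all demands and cache orderings. It then simplifies the resulting factorials, proves that the coefficients are monotone, and applies Jensen's inequality. These steps occupy seven appendices.

\paragraph*{Short proofs for special profiles}
For a single antenna, shorter converses are known in special cases. Krishnan, Natarajan and Lalitha~\cite[Sec.~II-C]{KNL} treat equally populated caches. The closest argument to ours is that of Tuninetti~\cite[App.~A]{Tun26}, who gives a compact form of the converses of~\cite{WTP,YMA} for a network with inactive users, that is, with one user or none at each cache. Both proofs end with Jensen's inequality. For general profiles, Peter and Rajan~\cite{PR21} treat decentralized placement on the shared link, again using the rounds and the summation identity of~\cite{PUE}.

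\paragraph*{Current work}
We prove the whole theorem of~\cite{PUE}, for all its profiles, antenna numbers and cache sizes, in about a page. Three choices make this possible.
\begin{enumerate}
\item The antennas enter only through two textbook facts about the channel \emph{without} caches. We prove both in the Appendix.
\item For each set of caches we add up independent cache-free transmissions and wait for the longest one. The delay is then already in its final form.
\item We match the two bounds \emph{before} optimizing the placement. The envelope formula then follows without any convexity argument about the coefficients, a step that even~\cite{KNL,Tun26} use. Convexity is needed only to read off the corner values, and takes two lines.
\end{enumerate}

Several ingredients are borrowed. The placement is that of~\cite{MN14}, and the addition of zero-forced signals comes from~\cite{LE18,PUE}. Padding to the longest message, and merging the requests made at one cache, both appear in~\cite{MN15} for a single antenna. The bits that we call exposed are the acyclic set of~\cite[Lemma~2]{PUE}. Our converse is the random-ordering argument of~\cite{YMA,Tun26}, with each cache weighted by its number of users and with a MIMO cut in place of the shared link.

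\subsection{Notation}
We write $[m]=\{1,\dots,m\}$ and set $\binom{a}{b}=0$ for $b>a$. Logarithms are to base two, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

\subsection{Paper Outline}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:scheme} contains the scheme and Section~\ref{sec:converse} the converse. Section~\ref{sec:conclusions} concludes, and the Appendix proves the two channel facts.

\section{System Model}\label{sec:model}
A transmitter with $N_0$ antennas serves $K$ single-antenna users with the help of $\Lambda$ caches. It holds $N\ge K$ files $W^1,\dots,W^N$, each made of $F$ independent uniform bits. Sizes are measured in files unless stated otherwise.

\paragraph{Cache placement phase}
Each cache stores at most $MF$ library bits, without coding. Their positions are chosen before the association and the demands are known. We put $\gamma=M/N\in[0,1]$ and $t=\Lambda\gamma$.

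Let $p_i$ be the fraction of library bits stored in exactly $i$ caches. We call $p=(p_0,\dots,p_\Lambda)$ the \emph{replication distribution}. Counting stored copies shows that $p$ lies in
\[
\Pc_t=\Big\{p:\ p_i\ge0,\ \sum_i p_i=1,\ \sum_i i\,p_i\le t\Big\}.
\]

\paragraph{User-to-cache association}
Each user is then attached to one cache, which it reads for free. We write $\Uc_\lambda$ for the set of users of cache $\lambda$, and $\Uc$ for the whole association. The sizes $|\Uc_\lambda|$, sorted as $\Lp_1\ge\dots\ge\Lp_\Lambda\ge0$, form the \emph{profile} $\Lc$.

\paragraph{Content delivery}
User $k$ requests $W^{d_k}$, and the \emph{instance} $(\Uc,\dv)$ becomes known to all nodes. In each of $n$ channel uses, user $k$ receives
\[
y_k=\hv_k^T\xv+z_k ,
\]
where $\xv\in\mathbb{C}^{N_0}$ has average power at most $P$ and the noises are i.i.d.\ standard complex Gaussian. The matrix $\Hm$ with rows $\hv_k^T$ is constant or follows a stationary ergodic process. It is known to all nodes and is independent of the files and the noise.

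As in~\cite{PUE}, the links have finite ergodic capacity and zero forcing is possible. Precisely, $\E\log(1+\|\Hm\|^2)<\infty$, and any $\min\{K,N_0\}$ rows of $\Hm$ are almost surely linearly independent.

\paragraph{Performance measure}
The error probability $\epsilon$ of a scheme is the probability that some user fails to decode, maximized over all instances with profile $\Lc$. A delay $T$ is achievable if there are schemes for which $\epsilon\to0$ as $F\to\infty$ at each fixed $P$, and
\[
\limsup_{P\to\infty}\ \limsup_{F\to\infty}\ \frac{n\log P}{F}\le T .
\]
The infimum of the achievable delays is $T^*(\Lc,N_0)$.

\paragraph{The channel without caches}
We use the following two standard facts.\footnote{Both also hold, with $\log q$ in place of $\log P$, for a noiseless linear channel over $\mathbb{F}_q$ with the same rank condition. There the outputs have entropy at most $nN_0\log q$, and zero forcing needs no channel code. Our proof therefore also covers the wired models, including the shared link of~\cite{MN14}.}

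\begin{fact}[Cut-set bound]\label{fact:cut}
Fix a scheme, an instance, and a set $\Bc$ of bit positions in the library. Suppose that the bits in $\Bc$ can be recovered with probability at least $1-\epsilon$ from the $K$ received sequences, the fading, and all other library bits. Then
\begin{equation}\label{eq:cut}
(1-\epsilon)|\Bc|\le 1+nC(P),
\end{equation}
where $C(P)=N_0\log P+O(1)$ depends only on the channel.
\end{fact}

\begin{fact}[Zero forcing]\label{fact:zf}
Without caches and with power $P/\Lambda^2$, any $L\ge1$ users can each be sent a message of size $w$ with delay $w\max\{1,L/N_0\}$. The transmitted signal is a function of these messages and the fading.
\end{fact}

\section{Main Results}\label{sec:results}
For $i=0,\dots,\Lambda$, define
\begin{equation}\label{eq:c}
c_i=\sum_{r=1}^{\Lambda}\Lp_r\,\frac{\binom{\Lambda-r}{i}}{\binom{\Lambda}{i}},
\end{equation}
where the terms with $r>\Lambda-i$ vanish. The lower convex envelope of the points $(i,c_i)$, evaluated at $t$, is
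\begin{equation}\label{eq:conv}
\Conv(t)=\min_{p\in\Pc_t}\ \sum_{i=0}^{\Lambda}p_ic_i .
\end{equation}
The definition of the envelope asks for mean exactly $t$. Allowing a smaller mean changes nothing: since $c_\Lambda=0$, moving mass to $i=\Lambda$ raises the mean without raising the sum.

\subsection{Shared-Link Coded Caching with Shared Caches}
\begin{theorem}[{\cite[Theorem~1]{PUE}}]\label{thm:single}
For every profile $\Lc$ and every $\gamma\in[0,1]$,
\[
T^*(\Lc,1)=\Conv(t).
\]
For integer $t$ this equals $c_t$.
\end{theorem}
\begin{proof}
This is the case $N_0=1$ of Theorem~\ref{thm:multi}, whose hypothesis then always holds.
\end{proof}

\subsection{Multi-antenna Coded Caching with Shared Caches}
\begin{theorem}[{\cite[Theorem~2]{PUE}}]\label{thm:multi}
Suppose that every nonzero $\Lp_r$ is at least $N_0$. Then, for every $\gamma\in[0,1]$,
\begin{equation}\label{eq:main}
T^*(\Lc,N_0)=\frac{1}{N_0}\Conv(t).
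\end{equation}
Moreover, $\Conv$ interpolates the points $(i,c_i)$ linearly, so the delay is $c_t/N_0$ for integer $t$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:scheme} in Section~\ref{sec:scheme} achieves $\frac1{N_0}\sum_ip_ic_i$ for every $p\in\Pc_t$. Proposition~\ref{prop:converse} in Section~\ref{sec:converse} shows that every scheme satisfies
\[
(1-\epsilon)F\Conv(t)\le 1+nC(P).
\]
Dividing by $F$, and letting $F\to\infty$ and then $P\to\infty$, gives $T^*\ge\Conv(t)/N_0$. This proves~\eqref{eq:main}.

For the last claim, note as in~\cite{Tun26} that $\binom{\Lambda-r}{i}/\binom{\Lambda}{i}=\binom{\Lambda-i}{r}/\binom{\Lambda}{r}$. The sequence $j\mapsto\binom{j}{r}$ has nondecreasing increments $\binom{j}{r-1}$, so each term of~\eqref{eq:c} is convex in $i$.
\end{proof}

The same proof covers profiles outside the range of~\cite{PUE}.

\begin{corollary}\label{cor:range}
Equality~\eqref{eq:main} holds whenever each of $\Lp_1,\dots,\Lp_{\Lambda-\lfloor t\rfloor}$ is either zero or at least $N_0$.
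\end{corollary}
\begin{proof}
See Section~\ref{sec:delay}.
\end{proof}

\begin{remark}
The converse uses only the total size of the library and the total size of the caches. As in~\cite[Remark~1]{PUE}, it therefore also applies to files of unequal sizes and to a sum cache constraint.
\end{remark}

\subsection{Interpretation of Results}
\subsubsection{The cost of a bit}
Propositions~\ref{prop:scheme} and~\ref{prop:converse} say that a bit stored in $i$ caches contributes $c_i/(N_0NF)$ to the delay, whether or not $p$ is optimal. For example, decentralized placement has the binomial distribution $p_i=\binom{\Lambda}{i}\gamma^i(1-\gamma)^{\Lambda-i}$, for which the delay is $\frac1{N_0}\sum_r\Lp_r(1-\gamma)^r$. For $N_0=1$ this is the expression in~\cite[Theorem~1]{PR21}.

\subsubsection{The effect of the profile}
For integer $t$, the calculation in Section~\ref{sec:delay} shows that
\[
\binom{\Lambda}{t}c_t=\sum_{\Qc\subseteq[\Lambda],\ |\Qc|=t+1}\ \max_{r\in\Qc}\Lp_r .
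\]
Replacing each maximum by the average over $\Qc$ gives $c_t\ge K(1-\gamma)/(t+1)$. Equality holds for the uniform profile, and for no other when $1\le t<\Lambda$. This recovers the two corollaries of~\cite{PUE}.

\section{Coded Caching Scheme}\label{sec:scheme}
\begin{proposition}\label{prop:scheme}
If every nonzero $\Lp_r$ is at least $N_0$, then the delay $\frac1{N_0}\sum_ip_ic_i$ is achievable for every $p\in\Pc_t$.
\end{proposition}

\subsection{Description of the Scheme}
\subsubsection{Cache Placement Phase}
Put $w_i=p_i/\binom{\Lambda}{i}$. Split each file $W^f$ into subfiles $W^f_\Sc$ of size $w_{|\Sc|}$, one for each $\Sc\subseteq[\Lambda]$, and store $W^f_\Sc$ in the caches of $\Sc$.\footnote{Round the subfile lengths down to whole bits. The $O(1)$ bits left over in each file stay uncached and are sent in $o(F)$ extra channel uses.} The total storage is $N\sum_i ip_i\le\Lambda M$, and by symmetry it is shared equally among the caches.

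\subsubsection{Delivery Phase}
The placement is symmetric, so we may number the caches so that $|\Uc_\lambda|=\Lp_\lambda$. Delivery consists of one block for each nonempty $\Qc\subseteq[\Lambda]$.

\paragraph*{Transmission}
For each $\lambda\in\Qc$, let $\xv_\lambda$ be the cache-free signal of Fact~\ref{fact:zf} that carries $W^{d_k}_{\Qc\setminus\{\lambda\}}$ to each user $k\in\Uc_\lambda$. Take $\xv_\lambda=0$ if $\Uc_\lambda$ is empty. Pad these signals with zeros to the length of the longest, and transmit
\[
\xv=\sum_{\lambda\in\Qc}\xv_\lambda .
\]
By the triangle inequality, the power is at most $P$.

\paragraph*{Decoding}
Let $\lambda\in\Qc$ and $k\in\Uc_\lambda$. For any other $\mu\in\Qc$, the signal $\xv_\mu$ is built from subfiles with index $\Qc\setminus\{\mu\}$, and this set contains $\lambda$. User $k$ can therefore compute $\xv_\mu$ from its cache and subtract $\hv_k^T\xv_\mu$. It is left with $\hv_k^T\xv_\lambda+z_k$, from which it decodes $W^{d_k}_{\Qc\setminus\{\lambda\}}$. Thus every subfile $W^{d_k}_\Sc$ missing from its cache arrives in block $\Sc\cup\{\lambda\}$.

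\subsection{Calculation of Delay}\label{sec:delay}
By Fact~\ref{fact:zf}, the signal $\xv_\lambda$ lasts $w_{|\Qc|-1}\Lp_\lambda/N_0$, which is largest for $\lambda=\min\Qc$. There are $\binom{\Lambda-r}{i}$ sets of size $i+1$ with minimum $r$. Hence
\begin{align*}
N_0T&=\sum_{\Qc\ne\emptyset}w_{|\Qc|-1}\,\Lp_{\min\Qc}\\
&=\sum_{i}w_i\sum_{r}\Lp_r\binom{\Lambda-r}{i}=\sum_ip_ic_i ,
\end{align*}
which proves Proposition~\ref{prop:scheme}. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Since $(c_i)$ is convex, the minimum in~\eqref{eq:conv} is attained by a $p$ supported on $\{\lfloor t\rfloor,\lceil t\rceil\}$. Only blocks with $|\Qc|>\lfloor t\rfloor$ then carry data, and these have $\min\Qc\le\Lambda-\lfloor t\rfloor$. The delay in Fact~\ref{fact:zf} is nondecreasing in $L$, so each such block still lasts $w_{|\Qc|-1}\Lp_{\min\Qc}/N_0$. The converse makes no assumption on the profile.
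\end{proof}

\subsection{Scheme Example: $\Lambda=3$, $t=1$ and $\Lc=(8,5,2)$}
Each file is split into three subfiles. With $N_0=2$, as in the example of~\cite{PUE}, the blocks $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ last $\frac86$, $\frac86$ and $\frac56$, for a total of $\frac{21}{6}$. With $N_0=5$, the third cache has too few users for Theorem~\ref{thm:multi}. It never determines the length of a block, however, and Corollary~\ref{cor:range} gives the optimal delay $\frac{21}{15}$.

\section{Information Theoretic Converse}\label{sec:converse}
\begin{proposition}\label{prop:converse}
For any profile, a scheme with replication distribution $p$ and error probability $\epsilon$ satisfies
\[
(1-\epsilon)F\sum_ip_ic_i\le1+nC(P).
\]
\end{proposition}

\paragraph*{Choosing an instance}
Put the caches in a uniformly random order, and attach $\Lp_r$ users to the $r$-th cache. Independently, let the users request $K$ distinct files chosen uniformly at random. Every outcome is an instance with profile $\Lc$.

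Call a library bit \emph{exposed} if, for some $r$, its file is requested at the $r$-th cache and none of the first $r$ caches stores it. Let $\Bc$ be the set of exposed positions.

\paragraph*{Exposed bits must cross the channel}
Fix an outcome. Give an observer the $K$ received sequences, the fading, and all unexposed bits. The observer runs the users' decoders cache by cache, in the chosen order.

To do so at the $r$-th cache, it needs the content of that cache. A bit stored there is either unexposed, and so is known, or exposed. In the second case its file must have been requested at an earlier cache, and so has already been decoded. Hence, whenever all users decode correctly, the observer recovers all requested files, which contain all exposed bits. By Fact~\ref{fact:cut}, inequality~\eqref{eq:cut} holds for every outcome.

\paragraph*{The probability of being exposed}
Fix a bit stored in exactly $i$ caches. Its file is requested at the $r$-th cache with probability $\Lp_r/N$, and these events are disjoint for different $r$. Independently, the caches that store it occupy a uniformly random set of $i$ places in the order. This set avoids the first $r$ places with probability $\binom{\Lambda-r}{i}/\binom{\Lambda}{i}$. By~\eqref{eq:c}, the bit is exposed with probability $c_i/N$.

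There are $NFp_i$ such bits, so $\E|\Bc|=F\sum_ip_ic_i$. Taking the expectation in~\eqref{eq:cut} proves Proposition~\ref{prop:converse}. \hfill$\square$

\begin{remark}
The two bounds meet because they count the same bits. In Section~\ref{sec:scheme}, the exposed subfiles are exactly those that a block $\Qc$ delivers to the users of cache $\min\Qc$. They are sent $N_0$ at a time, and all other subfiles are superimposed on them at no extra delay.
\end{remark}

\section{Conclusions}\label{sec:conclusions}
The optimal delay with shared caches follows from one observation in each direction. A sum of cache-free transmissions lasts as long as its longest term, and a bit stored $i$ times is exposed with probability $c_i/N$. The number of antennas only scales the rate at which exposed bits cross the channel. When an occupied cache among the $\Lambda-\lfloor t\rfloor$ most populated ones has fewer than $N_0$ users, the converse remains valid, but we make no claim that it is tight.

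\section{Appendix}

\subsection{Proof of Fact~\ref{fact:cut}}
Let $B$ be the bits in $\Bc$ and $V$ the other library bits. Let $Y$ collect all outputs, $Z$ all noise samples, and $G$ the whole fading process. Let $\Sigma_j=\E[\xv_j\xv_j^\dagger\mid G]$, where $\xv_j$ is the input at time $j$. Fano's inequality and the Gaussian bound on differential entropy give
\begin{align*}
(1-\epsilon)|\Bc|-1&\le I(B;Y\mid V,G)\le h(Y\mid G)-h(Z)\\
&\le\sum_{j=1}^n\E\log\det\big(I+\Hm_j\Sigma_j\Hm_j^\dagger\big).
\end{align*}
The matrix $\Hm_j\Sigma_j\Hm_j^\dagger$ has rank at most $N_0$, and its eigenvalues are at most $\|\Hm_j\|^2\tr\Sigma_j$. Now use $1+ab\le(1+a)(1+b)$, the concavity of the logarithm, and the power constraint. The sum is then at most $nC(P)$, with
\[
C(P)=N_0\log(1+P)+N_0\,\E\log(1+\|\Hm\|^2).
\]
\hfill$\square$

\subsection{Proof of Fact~\ref{fact:zf}}
Let $m=\min\{L,N_0\}$. Place the users on a circle, and serve in turn the $L$ arcs of $m$ consecutive users, one starting at each user. Every user lies in $m$ arcs and receives a fraction $1/m$ of its message in each.

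While an arc is served, each of its users $k$ is sent a point-to-point codeword of power $P'=P/(\Lambda N_0)^2$ along a unit vector $\vv_k$. We choose $\vv_k$ so that $\hv_j^T\vv_k=0$ for the other users $j$ of the arc, while $g=\hv_k^T\vv_k\ne0$. Linear independence makes this possible almost surely. The total power is at most $m^2P'\le P/\Lambda^2$.

User $k$ sees a scalar channel with known gain $g$ and no interference, whatever the other messages are. Such a channel supports every rate below $\E\log(1+|g|^2P')$~\cite[Ch.~5]{TV}. By Fatou's lemma, this quantity is at least $(1-o(1))\log P$. Each arc therefore takes delay $w/m$, and the total is $Lw/m=w\max\{1,L/N_0\}$. \hfill$\square$

\end{document}
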